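\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\PHP}{\mathit{PHP}_{\sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newenvironment{definition}{\begin{defn}\em}{\end{defn}}
\newenvironment{convention}{\begin{conv}\em}{\end{conv}}
\newenvironment{proof}{{\bf Proof.} }{\ $\Box$\vspace{.1in}}

\begin{document}

\title{Cirquent calculus kept shallow:\\ an exponential lower bound in the presence of cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em shallow cirquent} is a conjunction of disjunctions, called groups, that draw their members from a shared pool. This paper proves an exponential lower bound for dag-like reasoning with shallow cirquents whose pools consist of arbitrary Boolean circuits, with cut allowed. For every $c$ and every $0<\varepsilon<1$ there are polynomial size instances of the pigeonhole principle in $n$ variables such that any refutation using, at each moment, at most $n^{2-\varepsilon}$ circuits of size $n^c$ has size greater than $2^{n^{\varepsilon/4}}$. The pool may be replaced at every step, so there is no restriction on the total number of circuits in the proof. Nor is there any restriction on the number of groups kept in memory. The same instances have polynomial size Frege proofs. As consequences we obtain exponential lower bounds for extended resolution with recycled extension variables, and for DRAT and substitution redundancy proofs with unrestricted deletion and any fixed polynomial number of redundancy steps.
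\end{abstract}

\section{Introduction}

A proof accumulates two kinds of things: facts, and the notions in terms of which the facts are stated. This paper is about the following question.
\begin{center}{\em Can a small vocabulary, renewed as often as one pleases, do the work of a large one?}\end{center}

Cirquent calculus is a good setting for this question, because sharing separates the two kinds of things. In its original, shallow form \cite{Jap06}, a cirquent has a {\em pool} of formulas and a collection of {\em groups}, which are disjunctions of members of the pool. A member is counted once, however many groups use it. The groups are the facts and the pool is the vocabulary.

In \cite{Jap08}, Japaridze proposed a proof theory based on circuits and gave the pigeonhole principle as its main test case. He constructed polynomial size proofs of the principle in the deep system {\bf CL8}, and remarked that the shallow cut-free system {\bf CCC} has no such proofs. One would like to know what happens when a shallow system is given cut, and circuits instead of formulas. With no restrictions at all it then contains Frege and extended Frege systems, for which superpolynomial lower bounds are unknown. We show that it is enough to restrict the vocabulary present {\em at any one moment}.

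Our hard formulas are instances of the binary pigeonhole principle with $N$ holes. They have $n$ variables, $N$ is a large polynomial in $n$, and each pigeon reads the name of its hole off randomly chosen variables. The main result, Theorem \ref{main}, says the following about almost all of them.

\begin{quote}{\em If every pool of a refutation consists of at most $n^{2-\varepsilon}$ circuits of size at most $N^{1/2-\eta}$, then the refutation has size greater than $2^{n^{\varepsilon/4}}$.}\end{quote}

Any sound inference with at most $n^{2-\varepsilon}$ premises is permitted, and derived groups may be stored and reused freely. The exponent $1/2$ cannot be improved (Fact \ref{sharp}). Since $N$ can be any sufficiently large polynomial in $n$, the theorem covers circuits of any prescribed polynomial size.

The closest earlier result known to us is that of de Rezende, Engstr\"om, Ghannane and Risse \cite{REGR}. They prove superpolynomial length lower bounds for {\em tree-like} semantic systems with bounded line size, and note that it is unclear whether tree-like proofs simulate dag-like ones under such a bound. A tree-like proof can be carried out with a logarithmic number of lines in memory, so it is a very special case of what we allow. In our setting even a single pool supports unrestricted dag-like resolution over its members.

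A second line of work concerns extension variables of special forms. Sokolov \cite{Sok} treats resolution, and Impagliazzo, Mouli and Pitassi \cite{IMP} polynomial calculus, with extension variables that depend on few original variables. The latter bound tolerates nearly quadratically many such variables in total. Braun \cite{Braun} proves an exponential lower bound for the binary pigeonhole principle in resolution over parities. That result has no bound on the pool but allows only linear functions, and it is incomparable with ours.

A third line concerns proofs that, like those of {\bf CL8}, introduce no new atoms. Buss and Thapen \cite{BT} and Yolcu \cite{Yolcu} prove lower bounds for redundancy-based systems of this kind without deletion. Deletion makes a great difference there, because it lets a proof free a variable and give it a new meaning. We obtain a lower bound that allows arbitrary deletion and the most general of the redundancy rules of \cite{BT}, as long as that rule is applied at most $n^c$ times (Corollary \ref{cor}).

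Here is the idea of the proof. A set of assignments that has a short description knows little about a random formula. If it is also large, then it is either covered by a few axioms or far from being so covered. The trouble is caused by groups that are false on tiny sets, since these may be covered by accident. For a fixed pool, such groups can be disposed of by shrinking the set of assignments under consideration. Doing so for one pool after another would soon leave no assignments at all. Instead we halve the proof repeatedly, and arrange matters so that the shrinking done for one half is undone before the other half is considered. Only logarithmically many pools are then ever paid for at once.

Several ingredients are borrowed. The greedy elimination of wide groups is that of \cite{CEI,BW}. Discarding small exceptional sets is in the spirit of the error removal of \cite{GGKS}. Compressing a formula onto few variables goes back to \cite{Raz}, and recursive halving to \cite{Sav}. The counting is done by the incompressibility method \cite{LV}. What is new is the way these are made to work for a changing pool, in Lemmas \ref{key} and \ref{halve}.

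The result has limits that should be stated at once. It gives no lower bound for unrestricted Frege systems. It does not settle the dag-like problem for bounded line size with unbounded pools, nor the complexity of DRAT without new variables when the number of redundancy steps is unbounded.

Section 2 defines shallow refutations, and Section 3 compares them with more familiar systems. Section 4 presents the hard formulas. Sections 5 and 6 contain the technical lemmas, and Section 7 proves the lower bound and its corollaries.

\section{Shallow cirquents and refutations}

Logarithms are to base $2$. We fix $n$ and write $X$ for $\{0,1\}^n$, the set of assignments to the variables $x_1,\ldots,x_n$. Elements of $X$ are called {\bf points}.

A {\bf stock} is a set $\F$ of functions from $X$ to $\{0,1\}$. The main example is the set of functions computed by circuits with at most $S$ binary gates, which we call the stock of {\bf circuits of size $S$}. A {\bf literal} over $\F$ is an expression $f$ or $\neg f$ with $f\in\F$.

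A {\bf group} is a set of literals, understood as their disjunction. For a group or an ordinary clause $G$, we write $G^0$ for the set of points at which $G$ is false. Thus $G^0=X$ when $G$ is empty. A {\bf shallow cirquent} is a set of groups, understood as their conjunction. Its {\bf pool} is the set of members of $\F$ that occur in its groups.

We work with refutations of sets of clauses, so that the input can be consulted without being kept in the pool. Rather than list rules, we admit all sound ones, as is done for the semantic systems of \cite{ABRW}.

\begin{definition}\label{ref}
Let $\Gamma$ be a set of clauses in $x_1,\ldots,x_n$. A {\bf shallow refutation} of $\Gamma$ over $\F$, of {\bf breadth} $P$, is a sequence $C_0,\ldots,C_T$ of shallow cirquents over $\F$ such that:
\begin{enumerate}
\item $C_0$ has no groups, and $C_T$ contains the empty group.
\item The pool of each $C_t$ has at most $P$ members.
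\item For each group $G$ of $C_{t+1}$ there are at most $P$ {\bf premises} $G_1,G_2,\ldots$, each a group of $C_t$ or a clause of $\Gamma$, such that $G^0\subseteq G_1^0\cup G_2^0\cup\cdots$.
\end{enumerate}
The {\bf size} of the refutation is the larger of $T$ and the greatest number of groups in any $C_t$.
\end{definition}

Condition 3 covers copying a group, weakening, contraction, introduction of conjunctions and disjunctions, cut on any member of the pool, and the introduction of definitions. The pools of $C_t$ and $C_{t+1}$ need not have anything in common. Note also that the size does not count the gates of the circuits, which only makes a lower bound stronger.

\section{Shallow refutations versus other systems}

\subsection{Extended resolution with recycling}
Think of an extended resolution refutation as presented on a blackboard. A step copies a clause of $\Gamma$, writes a resolvent of two clauses on the board, erases a clause, or writes the three clauses defining a fresh variable as the conjunction of two earlier literals. Unfolding the definition of a variable gives a circuit in $x_1,\ldots,x_n$, called the {\bf circuit of} that variable.

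\begin{lemma}\label{er}
Suppose such a refutation has $\ell$ steps, never has more than $V\geq 2$ variables on the board, and all of its variables have circuits of size at most $S$. Then $\Gamma$ has a shallow refutation over circuits of size $S$, of breadth $V$ and size at most $3\ell$.
\end{lemma}

\begin{proof} Replace every variable by the function its circuit computes. Each state of the board becomes a shallow cirquent. The defining clauses become identically true, so they need no premises. Every other group needs at most two.
\end{proof}

\subsection{Redundancy with deletion}
We follow \cite{BT}. A {\bf DSR refutation} of $\Gamma$ is a sequence $\Gamma_0=\Gamma,\Gamma_1,\ldots,\Gamma_\ell$ of sets of clauses whose last member contains the empty clause. Each step does one of three things:
\begin{itemize}
\item It deletes a clause.
\item It adds a clause that follows from $\Gamma_t$ by reverse unit propagation.
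\item It adds a clause $E$ for which there is a substitution $\omega$, of literals and constants for variables, with the following properties. First, $\omega$ satisfies $E$. Second, for each $E'\in\Gamma_t$ not satisfied by $\omega$, the clause $E'|_\omega$ follows from $\Gamma_t$ and $\neg E$ by reverse unit propagation.
\end{itemize}
Steps of the third kind are called {\bf redundancy steps}. DRAT refutations are a special case \cite{BT}. New variables are allowed here, and old ones may be reused.

\begin{lemma}\label{dsr}
Suppose $\Gamma$ has a DSR refutation with $\ell$ steps, $g$ of them redundancy steps, in which each $\Gamma_t$ has at most $V$ variables. Then $\Gamma$ has a shallow refutation over circuits of size $O(gV)$, of breadth $V+2$ and size at most $\ell+|\Gamma|+1$.
\end{lemma}

\begin{proof} We define maps $h_t$ from $X$ to assignments to all variables of the refutation. Let $h_0(x)$ agree with $x$ on $x_1,\ldots,x_n$ and be $0$ elsewhere. At steps of the first two kinds, let $h_{t+1}=h_t$.

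At a redundancy step, let $h_{t+1}(x)=h_t(x)$ if $h_t(x)$ satisfies $E$. Otherwise $h_{t+1}(x)$ gives each variable $v$ of $\Gamma_{t+1}$ the value of $\omega(v)$ under $h_t(x)$, and leaves the other variables alone. Such a step adds $O(V)$ gates to a circuit for $h_t$.

Let $C_0$ be empty, and let $C_{t+1}$ be $\Gamma_t$ with each variable replaced by the corresponding coordinate of $h_t$. A refutation by unit propagation uses at most $V+1$ clauses of $\Gamma_t$. This verifies condition 3 of Definition \ref{ref} for all but the redundancy steps.

At a redundancy step, $h_{t+1}(x)$ always satisfies $E$. Consider any $E'\in\Gamma_t$. As premises take $E'$ itself and the at most $V+1$ clauses used to derive $E'|_\omega$. If $h_t(x)$ satisfies these, then $h_{t+1}(x)$ satisfies $E'$, whether or not $h_t(x)$ satisfies $E$.
\end{proof}

\subsection{Tree-like proofs}
A {\bf tree-like semantic refutation} of $\Gamma$ over $\F$ is a binary tree whose nodes are labeled with members of $\F$. The label of a leaf is implied by a clause of $\Gamma$. The label of any other node is implied by the labels of its children, and the label of the root is identically false.

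\begin{lemma}\label{tree}
Such a refutation with $\ell$ nodes yields a shallow refutation over $\F$ of breadth $\lceil\log\ell\rceil+2$ and size at most $\ell+1$.
\end{lemma}

\begin{proof} Evaluate the tree, always taking the larger subtree first, and keep each label as a one-element group until it has been used. At most $\log\ell+1$ labels are kept at any time. The empty group follows from the label of the root.
\end{proof}

\section{The pigeonhole principle}

Let $k$ be a positive integer and $N=2^k$. The {\bf holes} are the strings in $\{0,1\}^k$, and the {\bf pigeons} are $0,\ldots,N$. A {\bf window} is a tuple $w\in\{1,\ldots,n\}^k$, with repetitions allowed. For $x\in X$ we write $x[w]$ for the hole $(x_{w_1},\ldots,x_{w_k})$.

Let $\sigma=(\sigma_0,\ldots,\sigma_N)$ assign a window to each pigeon. For distinct pigeons $i,j$ and a set $Q$ of pigeons, put
\[\Col(i,j)=\{x\in X\ |\ x[\sigma_i]=x[\sigma_j]\},\qquad \Col(Q)=\bigcup\{\Col(i,j)\ |\ i,j\in Q,\ i\neq j\}.\]
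The set $\PHP$ contains, for all $i<j$ and each hole $h$, the clause saying that $x[\sigma_i]$ and $x[\sigma_j]$ are not both $h$. Tautological clauses are omitted. This set is unsatisfiable, and it has at most $N^3$ clauses, each with at most $2k$ literals. Each of its clauses is false only within some $\Col(i,j)$.

From now on $k=\lceil\kappa\log n\rceil$ for a constant $\kappa\geq 20$, so that $\PHP$ has size polynomial in $n$. A {\bf random} $\sigma$ is one whose windows are uniform and independent.

\begin{fact}\label{frege}
For every $\sigma$, the set $\PHP$ has polynomial size Frege and extended resolution refutations.
\end{fact}

\begin{proof} Buss \cite{Buss} gives polynomial size Frege proofs of the usual principle with $N+1$ pigeons and $N$ holes. Substitute the conjunction expressing $x[\sigma_i]=h$ for the atom ``pigeon $i$ sits in hole $h$''. The statement that pigeon $i$ sits somewhere becomes a tautology in at most $k$ variables, which has a proof of size polynomial in $N$. The statements that no hole is shared follow at once from the clauses of $\PHP$. Finally, extended resolution simulates Frege systems.
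\end{proof}

The next fact is not needed for the lower bound. It shows where the bound on the size of circuits has to stop.

\begin{fact}\label{sharp}
For a random $\sigma$, with probability $1-o(1)$, the set $\PHP$ has a shallow refutation of breadth $2$ and polynomial size over circuits of size $O(k^3\sqrt{nN})$.
\end{fact}

\begin{proof} Let $q=2\lceil\sqrt{nN}\rceil$. For a fixed $x$, the holes $x[\sigma_i]$ are independent and identically distributed. By Maclaurin's inequality, the probability that the first $q$ of them are distinct is greatest when their distribution is uniform. So it is at most $e^{-q(q-1)/2N}\leq e^{-n}$. Hence, with probability at least $1-(2/e)^n$, the clauses concerning the first $q$ pigeons are already unsatisfiable.

Order these clauses by $j$, then by $i$, then by $h$, and let $f_s$ be the conjunction of the first $s$ of them. The function $f_s$ says that the pigeons before $j$ sit in distinct holes, together with a condition on pigeon $j$ that takes $O(qk)$ gates to check. With a sorting network \cite{Bat}, it has a circuit of size $O(qk\log^2q)$. Each $f_{s+1}$ follows from $f_s$ and one clause, and the last of these functions is identically false.
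\end{proof}

\section{Heavy pairs and costs}

\begin{convention}\label{par}
We fix $0<\varepsilon<1$, a rational $0<\eta<1/2$, and $\kappa\geq 10/\eta$. We assume $n$ to be sufficiently large in terms of these constants, and put
\[\begin{array}{lll}
P=\lfloor n^{2-\varepsilon}\rfloor, & D=\lceil n^{\varepsilon/4}\rceil, & L=\lceil N^{1/2-\eta}\rceil,\\[3pt]
\theta=N^{\eta-1}, & r=\lceil 8/\eta\rceil, & \gamma=4^{-r}/r,\\[3pt]
W=\lceil 2\sqrt{P(D+1)}\,\rceil,\quad & a=\lceil 2W\log(4P+1)\rceil, & R=\lceil a/k\rceil+2,\\[3pt]
b=a+2R\lceil k\log n+1\rceil,\quad & A=2P(L+1)+a+4P+k,\quad & M=(D+2)A.
\end{array}\]
We also fix a stock $\F$ with $|\F|\leq 2^L$, before $\sigma$ is chosen.
\end{convention}

Intuitively, $2^D$ is the size to be excluded, $W$ separates narrow groups from wide ones, and $M$ pigeons count as few. The numbers $b$ and $A$ are what one halving of the proof will cost us, in the size of a set and in the length of its description.

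We have $b=O(W\log^2n)$, so $Db=O(n^{1-\varepsilon/8}\log^2 n)$. We also have $M=O(n^3L)$, so $PM^2\theta=O(n^8N^{-\eta})=O(n^{-2})$. Lastly $R\leq M/k+3$. Therefore
\begin{equation}\label{ineq}
(D+1)(b+2)\leq\gamma n,\qquad PM^2\theta\leq 1/4,\qquad M/k+1+2R\leq M.
\end{equation}

A set $Z\subseteq X$ is {\bf large} iff $|Z|\geq 2^{(1-\gamma)n}$. A pair $\{i,j\}$ of pigeons is {\bf heavy} for a nonempty $Z$ iff $|Z\cap\Col(i,j)|\geq\theta|Z|$.

\begin{lemma}\label{rare}
Let $Z$ be large and let $w$ be a window. Then at most $n^kN^{-6}$ windows $w'$ have the property that $x[w']=x[w]$ for at least $\theta|Z|$ points $x\in Z$.
\end{lemma}

\begin{proof} Let $p(w')$ be the fraction of $x\in Z$ with $x[w']=x[w]$. Choose $w'$ uniformly, and choose $x^1,\ldots,x^r$ uniformly and independently from $Z$. The expectation of $p(w')^r$ is the probability that $x^s[w']=x^s[w]$ for all $s$.

Call $(x^1,\ldots,x^r)$ {\em balanced} iff each string in $\{0,1\}^r$ equals $(x^1_v,\ldots,x^r_v)$ for at most $2^{1-r}n$ values of $v$. The $k$ entries of $w'$ are independent. So, for a fixed balanced tuple, the probability in question is at most $(2^{1-r})^k=N^{1-r}$.

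By Hoeffding's inequality, a uniform tuple from $X^r$ is unbalanced with probability at most $2^re^{-2n4^{-r}}$. Passing from $X^r$ to $Z^r$ multiplies this bound by at most $2^{r\gamma n}=2^{n4^{-r}}$. The result is exponentially small in $n$, and hence at most $N^{1-r}$.

Thus the expectation of $p(w')^r$ is at most $2N^{1-r}$. By Markov's inequality, $p(w')\geq\theta$ has probability at most $2N^{1-r}\theta^{-r}=2N^{1-r\eta}\leq N^{-6}$.
\end{proof}

We write $K(y)$ for the prefix Kolmogorov complexity of a finite object $y$. It is always taken conditionally on $n$, $k$, $\eta$, the integers of Convention \ref{par}, and the truth tables of the members of $\F$. It is not conditional on $\sigma$. Only two standard properties are needed \cite{LV}:
\begin{description}
\item[(K1)] $\sum_y2^{-K(y)}\leq 1$.
\item[(K2)] Suppose an algorithm, given $y$ and the above data, outputs a list of at most $2^s$ objects. Then $K(y')\leq K(y)+s+O(1)$ for every $y'$ in the list, where the constant depends only on the algorithm.
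\end{description}
We use finitely many algorithms, so all the constants $O(1)$ below are absolute. In particular, they are negligible in comparison with $k$.

For a set $Q$ of pigeons, let $\sigma_Q$ be the list of their windows. The {\bf cost} of an object $y$ with respect to $Q$ is
\[\cost(y,Q)=K(y,Q,\sigma_Q)-|Q|(k\log n-k).\]
So we describe $y$ together with some windows, and receive a refund of almost the full length of each window. By (K2), if $y'$ belongs to a list of at most $2^s$ objects computed from $y,Q,\sigma_Q$, then
\begin{equation}\label{list}
\cost(y',Q)\leq\cost(y,Q)+s+O(1).
\end{equation}

We say that $\sigma$ is {\bf typical} iff no pair is heavy for $X$, and
\begin{equation}\label{typ}
\cost(y,Q)\geq k(|Q|-1)\quad\mbox{for all $y$ and $Q$.}
\end{equation}

\begin{lemma}\label{typical}
A random $\sigma$ is typical with probability at least $1-2/N$.
\end{lemma}

\begin{proof} There are at most $N^2$ pairs. By Lemma \ref{rare}, some pair is heavy for $X$ with probability at most $N^{-4}$.

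If (\ref{typ}) fails, then $\sigma_Q=u$ for some triple $(y,Q,u)$ with $K(y,Q,u)<|Q|k\log n-k$. For each such triple, the event $\sigma_Q=u$ has probability $2^{-|Q|k\log n}<2^{-K(y,Q,u)-k}$. By (K1), these probabilities sum to at most $2^{-k}=1/N$.
\end{proof}

The next lemma says that discovering a heavy pair pays for itself.

\begin{lemma}\label{drop}
Suppose $U\subseteq X$, the set $U\setminus\Col(Q)$ is large, and $\{i,j\}$ is heavy for that set. Then, for any object $y$,
\[\cost\bigl((y,U),\,Q\cup\{i,j\}\bigr)\leq\cost\bigl((y,U),\,Q\bigr)-k.\]
\end{lemma}

\begin{proof} The set $U\setminus\Col(Q)$ can be computed from $U,Q,\sigma_Q$. It misses $\Col(Q)$, so $i$ and $j$ are not both in $Q$. Say $j\notin Q$, and let $\nu\in\{1,2\}$ be the number of members of $\{i,j\}$ outside $Q$.

There are at most $(N+1)^2$ choices for $(i,j)$, and at most $n^{(\nu-1)k}$ choices for $\sigma_i$. Given $\sigma_i$, Lemma \ref{rare} confines $\sigma_j$ to a computable list of at most $n^kN^{-6}$ windows. By (K2), adding $i,j$ and their windows raises the complexity by at most $2k+\nu k\log n-6k+O(1)$. The refund rises by $\nu(k\log n-k)$. So the cost changes by at most $(\nu-4)k+O(1)\leq -k$.
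\end{proof}

\section{Thin, good and regular sets}

Throughout this section $\sigma$ is typical.

\begin{definition} Let $Z,\Omega\subseteq X$, let $C$ be a shallow cirquent, and let $0\leq d\leq D+1$.
\begin{enumerate}
\item $Z$ is {\bf thin} iff $Z\subseteq\Col(Q)$ for some $Q$ with $|Q|\leq M$.
\item $Z$ is {\bf clean} iff it is nonempty and $|Z\cap\Col(i,j)|\leq2\theta|Z|$ for all $i\neq j$.
\item $Z$ is {\bf $d$-good} iff it is clean, $|Z|\geq2^{n-d(b+2)}$, and $\cost(Z,Q)\leq(d+1)A$ for some $Q$.
\item $C$ {\bf holds on} $\Omega$ iff $G^0\cap\Omega$ is thin for every group $G$ of $C$.
\item $\Omega$ is {\bf $d$-regular} for $C$ iff, for every group $G$ of $C$, the set $G^0\cap\Omega$ is thin or has a $d$-good subset.
\end{enumerate}
\end{definition}

Subsets of thin sets are thin, and $G^0$ is thin for every clause $G$ of $\PHP$. The set $X$ is $0$-good, because $\sigma$ is typical and $\cost(X,\emptyset)=O(1)$. Since $M$ pigeons form at most $M^2/2$ pairs, we also have:

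\begin{fact}\label{cover}
A thin set contains at most a fraction $M^2\theta$ of any clean set. It contains at most a fraction $M^2\theta/2$ of any nonempty set for which no pair is heavy.
\end{fact}

Regularity is a dichotomy: a group is either easily accounted for, or robustly not so. The following lemma achieves it inside any good set, for any two cirquents at once.

\begin{lemma}\label{key}
Let $0\leq d\leq D$, and let $Z$ be $d$-good. Let $C$ and $C'$ be shallow cirquents over $\F$, each with at most $2^D$ groups and a pool of at most $P$ members. Then there is a set $\Omega\subseteq Z$ that is not thin and is $(d+1)$-regular for both $C$ and $C'$.
\end{lemma}

\begin{proof} Let $\Pi$ list the members of the two pools. In this proof, ``literal'' means one of the at most $4P$ literals over $\Pi$. A {\em term} is a conjunction of at most $2W$ literals, and $[t]$ is the set of points satisfying the term $t$. There are at most $2^a$ terms.

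\medskip
{\em Step 1: choosing the pigeons.} Let $y=(Z,\Pi)$, and choose $Q$ so as to minimize $\cost(y,Q)$. There are at most $2^{2P(L+1)}$ possibilities for $\Pi$. As $Z$ is $d$-good, (\ref{list}) and the minimality give
\begin{equation}\label{cy}
\cost(y,Q)\leq(d+1)A+2P(L+1)+O(1)\leq M.
\end{equation}
By (\ref{typ}), $|Q|\leq M/k+1$. So $|Q|+2R\leq M$ by (\ref{ineq}).

\medskip
{\em Step 2: pruning.} A {\em cell} is specified by a term $t$ and a list of at most $2R$ arbitrary windows. It consists of those $x\in[t]$ at which these windows and the windows in $\sigma_Q$ all show different holes. There are at most $2^a(n^k+1)^{2R}\leq2^b$ cells. Observe that $[t]\setminus\Col(Q')$ is a cell whenever $Q\subseteq Q'$ and $|Q'\setminus Q|\leq2R$.

Let $\tau=|Z|/2^{b+1}$. By (\ref{ineq}),
\begin{equation}\label{tau}
\tau/2\ \geq\ 2^{n-(d+1)(b+2)}\ \geq\ 2^{(1-\gamma)n}.
\end{equation}
Start with $Z$. As long as some cell meets the current set in at least one but fewer than $\tau$ points, take the first such cell in a fixed order and remove those points. Call the final set $Y$.

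No cell is used twice, so $|Y|\geq|Z|/2$. Since $Z$ is clean, Fact \ref{cover} and (\ref{ineq}) imply that $Y$ is not thin. Every cell meets $Y$ in no points or in at least $\tau$ points. Finally, $Y$ can be computed from $y,Q,\sigma_Q$.

\medskip
{\em Step 3: cores.} Call a term $t$ {\em live} iff $Y\cap[t]$ is not thin. The empty term is live. We claim that, for each live $t$, there are a set $H\subseteq Y\cap[t]$ and a set $Q'$ of pigeons such that
\begin{equation}\label{core}
|H|\geq\tau,\qquad\mbox{no pair is heavy for $H$,}\qquad\cost\bigl((y,H),Q'\bigr)\leq\cost(y,Q)+a+O(1).
\end{equation}
We call such an $H$ a {\em core} of $t$.

Let $U=Y\cap[t]$. By (\ref{list}), $\cost((y,U),Q)\leq\cost(y,Q)+a+O(1)$. Starting from $Q_0=Q$, we build a chain $Q_0\subset Q_1\subset\cdots$ of at most $R$ steps, adding at most two pigeons at each step.

Suppose $Q_s$ has been defined, with $s<R$, and let $H_s=U\setminus\Col(Q_s)$. We have $|Q_s|\leq M$ and $t$ is live, so $H_s$ is nonempty. It is the intersection of $Y$ with a cell, so $|H_s|\geq\tau$, and it is large by (\ref{tau}). If no pair is heavy for $H_s$, stop. Otherwise obtain $Q_{s+1}$ by adding a heavy pair to $Q_s$.

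By Lemma \ref{drop}, each step lowers the cost of $(y,U)$ by at least $k$. If the chain reached $Q_R$, then, as $Rk\geq a+2k$, we would have
\[\cost(y,Q_R)\ \leq\ \cost\bigl((y,U),Q_R\bigr)+O(1)\ \leq\ \cost(y,Q)+a-Rk+O(1)\ <\ \cost(y,Q).\]
This contradicts the choice of $Q$. So the chain stops at some $s<R$. As $H_s$ is computable from $U,Q_s,\sigma_{Q_s}$, the sets $H=H_s$ and $Q'=Q_s$ satisfy (\ref{core}).

\medskip
{\em Step 4: disposing of wide groups.} Given a live term $\rho$ with at most $W$ literals, call a literal $\lambda$ {\em open} iff $\rho\wedge\lambda$ is live. Call a group of $C$ or $C'$ {\em fat} iff it contains no literal of $\rho$ and contains more than $W$ open literals. When $\rho$ is extended, the set of open literals can only shrink, so no new fat groups appear.

Start with the empty $\rho$. While there are fat groups, add to $\rho$ an open literal that occurs in the greatest number of them. The term $\rho$ stays live. The added literal occurs in at least a fraction $W/(4P)$ of the fat groups, and these cease to be fat. Since
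\[2^{D+1}e^{-W^2/(4P)}\leq(2/e)^{D+1}<1,\]
the process ends after at most $W$ additions. Fix the final $\rho$, and let $\Omega=Y\cap[\rho]$. This is a subset of $Z$, and it is not thin because $\rho$ is live.

\medskip
{\em Step 5: regularity.} Let $G$ be a group of $C$ or $C'$. If $G$ contains a literal of $\rho$, then $G^0\cap\Omega$ is empty, and hence thin.

Otherwise $G$ has at most $W$ open literals. Let $t$ be the conjunction of $\rho$ with their negations. This is a term, and $G^0\cap\Omega\subseteq Y\cap[t]$. If $t$ is not live, then $G^0\cap\Omega$ is thin.

So suppose $t$ is live, and take $H$ and $Q'$ as in (\ref{core}). The set $Z'=H\cap G^0$ is contained in $G^0\cap\Omega$. We show that it is $(d+1)$-good.

A point of $H$ outside $G^0$ satisfies a literal $\lambda$ of $G$, and $\lambda$ is not open because the point satisfies $t$. So the point lies in the thin set $Y\cap[\rho\wedge\lambda]$. There are at most $4P$ such sets. By Fact \ref{cover} and (\ref{ineq}), together they contain at most a fraction $2PM^2\theta\leq1/2$ of $H$. Thus $|Z'|\geq|H|/2$.

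No pair is heavy for $H$, so $Z'$ is clean. By (\ref{tau}), it has the required size. Finally, $G$ is one of at most $2^{4P}$ sets of literals. So (\ref{list}), (\ref{core}) and (\ref{cy}) give
\[\cost(Z',Q')\ \leq\ (d+1)A+2P(L+1)+a+4P+O(1)\ \leq\ (d+2)A.\]
\end{proof}

\section{The lower bound}

In the following lemma, the hypothesis and the conclusion refer to the same set $\Omega$. Whatever shrinking takes place inside the segment of the proof leaves no trace at its end. This is what allows the lemma to be applied twice in succession without loss.

\begin{lemma}\label{halve}
Let $\sigma$ be typical. Let $C_0,\ldots,C_T$ be a shallow refutation of $\PHP$ over $\F$, of breadth $P$ and size at most $2^D$. Suppose $0\leq e\leq D$, $0\leq u<v\leq T$ and $v-u=2^e$. If $\Omega$ is $(D+1-e)$-regular for $C_v$ and $C_u$ holds on $\Omega$, then $C_v$ holds on $\Omega$.
\end{lemma}

\begin{proof} We use induction on $e$. Write $d=D+1-e$. Suppose, for a contradiction, that $G$ is a group of $C_v$ for which $G^0\cap\Omega$ is not thin. By regularity, there is a $d$-good set $Z\subseteq G^0\cap\Omega$.

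Assume $e=0$. Then $G$ has at most $P$ premises, each a group of $C_u$ or a clause of $\PHP$. Within $\Omega$, each premise is false only on a thin set. So $Z$ is covered by at most $P$ thin sets. But $Z$ is clean, so by Fact \ref{cover} and (\ref{ineq}) these sets contain at most a fraction $PM^2\theta\leq1/4$ of it. This is a contradiction.

Now assume $e>0$, so that $d\leq D$, and let $w=(u+v)/2$. By Lemma \ref{key}, there is a set $\Omega'\subseteq Z$ that is not thin and is $(d+1)$-regular for both $C_w$ and $C_v$. Since $\Omega'\subseteq\Omega$, the cirquent $C_u$ holds on $\Omega'$. Note that $d+1=D+1-(e-1)$.

By the induction hypothesis for $u$ and $w$, the cirquent $C_w$ holds on $\Omega'$. By the induction hypothesis for $w$ and $v$, so does $C_v$. In particular, $G^0\cap\Omega'$ is thin. But $\Omega'\subseteq Z\subseteq G^0$, so $\Omega'$ itself is thin, which is a contradiction.
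\end{proof}

\begin{theorem}\label{main}
Let $0<\varepsilon<1$, let $0<\eta<1/2$ be rational, and let $\kappa\geq10/\eta$. Put $k=\lceil\kappa\log n\rceil$ and $N=2^k$. For all sufficiently large $n$ and every stock $\F$ with $\log|\F|\leq N^{1/2-\eta}$, a random $\sigma$ has the following property with probability at least $1-2/N$: every shallow refutation of $\PHP$ over $\F$ of breadth at most $n^{2-\varepsilon}$ has size greater than $2^{n^{\varepsilon/4}}$.
\end{theorem}

\begin{proof} By Lemma \ref{typical}, it suffices to consider a typical $\sigma$. Suppose there is a refutation $C_0,\ldots,C_T$ of breadth $P$ and size at most $2^D$. By repeating its last cirquent, we may assume that $T=2^D$.

The set $X$ is $0$-good. By Lemma \ref{key}, there is a set $\Omega$ that is not thin and is $1$-regular for $C_T$. The cirquent $C_0$ has no groups, so it holds on $\Omega$. By Lemma \ref{halve} with $e=D$, the cirquent $C_T$ holds on $\Omega$. But $C_T$ contains the empty group, which is false everywhere. So $\Omega$ is thin, and we have a contradiction.
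\end{proof}

For $S\geq n$, there are $2^{O(S\log S)}$ circuits of size $S$. So the theorem applies to circuits of size $N^{1/2-\eta}$ for any fixed $\eta>0$, provided that $\kappa$ is large enough. Fact \ref{sharp} shows that it fails for circuits of size $N^{1/2+\eta}$.

\begin{corollary}\label{cor}
For every $c$ and every $0<\varepsilon\leq1$ there is a family of unsatisfiable sets of clauses, in $n$ variables and of size $n^{O(1)}$, that have polynomial size Frege refutations and for which each of the following requires more than $2^{n^{\varepsilon/5}}$ steps when $n$ is large:
\begin{enumerate}
\item An extended resolution refutation with at most $n^{2-\varepsilon}$ variables on the board at any time, each having a circuit of size at most $n^c$. The total number of extension variables is unrestricted.
\item A DSR refutation, and in particular a DRAT refutation, with at most $n^{2-\varepsilon}$ variables at any time and at most $n^c$ redundancy steps. Deletion and reverse unit propagation are unrestricted. Refutations without new variables are the case $\varepsilon=1$.
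\item A tree-like semantic refutation whose lines are circuits of size at most $n^c$.
\end{enumerate}
\end{corollary}

\begin{proof} Apply Theorem \ref{main} with $0.9\varepsilon$ in place of $\varepsilon$, with $\eta=1/7$ and $\kappa=\max(70,\,3c+9)$, and with the stock of circuits of size $N^{1/3}$. This stock is small enough because $1/3<1/2-1/7$, and we have $N^{1/3}\geq n^{c+3}$. Take $\PHP$ for any $\sigma$ satisfying the conclusion of the theorem. Fact \ref{frege} gives the Frege refutations.

By Lemmas \ref{er}, \ref{dsr} and \ref{tree}, a refutation of any of the three kinds with at most $2^{n^{\varepsilon/5}}$ steps yields a shallow refutation over this stock. Its breadth is at most $n^{2-\varepsilon}+2\leq n^{2-0.9\varepsilon}$. Its size is at most $3\cdot2^{n^{\varepsilon/5}}+N^3+1$, which is less than $2^{n^{0.9\varepsilon/4}}$. This contradicts the theorem.
\end{proof}

\end{document}
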